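\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Tn}{\mathbf{T}^n}
\newcommand{\Sn}{\mathcal{S}(n)}
\newcommand{\Om}{\Omega^{\mathrm{spin}}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Goussarov-Habiro theory for string links via spin bordism]{Degree one Goussarov-Habiro theory for string links via spin bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Meilhan's classification, up to $Y_2$-equivalence, of string links in homology balls with vanishing framings and linking numbers. The Milnor, Sato-Levine and Arf invariants of the statement are read as the coordinates of one spin bordism class over a torus. A bordism is then turned into $Y_2$-moves by means of a single Kirby move. No space of diagrams and no clasper calculus modulo higher degree is needed.
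\end{abstract}
\maketitle

\section{Motivations}

The finite type theory of M.~Goussarov and K.~Habiro \cite{G,GGP,H} comes with a sequence of surgery relations, the \emph{$Y_k$-equivalences}, which one would like to describe by classical invariants. J.-B.~Meilhan \cite{Me} did this for $k=2$ and for string links in homology balls with vanishing framings and linking numbers. The answer consists of Milnor's triple linking numbers, the Sato-Levine invariants mod $2$, the Arf invariants and Rochlin's invariant, and these also carry all the information of degree $1$ invariants. The purpose of this note is to give a simpler proof of that theorem.

The proof in \cite{Me} follows the scheme set up by G.~Massuyeau and Meilhan for homology cylinders \cite{MM}, which Massuyeau also used for closed manifolds \cite{Ma2}. One determines the $Y_1$-equivalence class of the trivial object, shows that its quotient by $Y_2$ is an Abelian group, and maps a space of diagrams onto this group by the calculus of claspers. One then proves the $Y_2$-invariance of each invariant and evaluates it on generators.

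Here there is no group of string links, no diagram space and no list of generators. We compare two string links directly, using two observations.
\begin{itemize}
\item The first three families of invariants are the coordinates of a class in $\Om_3(\Tn)$, where $\Tn$ is the $n$-torus. It follows that two string links with the same invariants differ by surgeries on \emph{hyperbolic pairs}: null-homologous $0$-framed knots $a,b$ with $\lk(a,b)=\pm1$.
\item A hyperbolic pair bounds two surfaces which meet in a single clasp. If their genera are $g$ and $h$, the surgery is a sequence of $gh$ $Y_2$-moves.
\end{itemize}
Besides the definition of clasper surgery, we use only the classical facts listed in \S\ref{spin}.

The first observation has several precedents. T.~Cochran, A.~Gerges and K.~Orr \cite{CGO} characterized the coarser relation generated by $\pm1$-surgeries on null-homologous knots by oriented bordism over $K(H_1,1)$, and we borrow their passage from a bordism to a surgery link. A.~Heap \cite{He} used spin bordism to combine the Johnson and Birman-Craggs homomorphisms. For links in $S^3$, bordism over $\Tn$ is related to triple linking numbers in \cite{DNOP}, and T.~Martin \cite{Mar} showed that the same three families of invariants classify a four-dimensional relation, $0$-solve equivalence. As for the second observation, the single clasp is known for links in $S^3$ \cite[Thm.~2]{AADG}, and cutting a surface into pieces of genus one is in the spirit of Habiro's zip construction \cite{H} and of \cite{CT}. We have not found in the literature the statement that surgery on a hyperbolic pair is a $Y_2$-equivalence (Proposition~\ref{pair}). It is this statement that allows bordism to replace the calculus of claspers.

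Section \ref{pre} collects the background. The theorem is stated in \S\ref{state}. The two observations are developed in \S\ref{inv} and \S\ref{hyp}, and the proof is completed in \S\ref{proof}.

\section{Preliminaries}\label{pre}

Manifolds are smooth, compact and oriented. We write $X_L$ for the result of surgery on a framed link $L$ in the interior of a $3$-manifold $X$, considered up to diffeomorphism relative to the boundary. A \emph{Seifert surface} is connected and has one boundary component, which is always given the framing defined by the surface.

\subsection{Claspers as surgery links}\label{claspers}

We use the following standard Kirby move \cite[Prop.~2.2]{H}.
\begin{itemize}
\item[(K)] Suppose that a component $m$ of a framed link bounds a disk $\Delta$ which induces its framing, and that another component $c$ crosses $\Delta$ exactly once. Slide all other strands off $\Delta$ by band sums with parallel copies of $c$, and then erase $m$ and $c$. This does not change the result of the surgery.
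\end{itemize}

A \emph{$Y$-graph} is an embedded thickened tripod with a framed knot, called a \emph{leaf}, at each of its three ends. Surgery along it means surgery on six knots: the leaves $\ell_1,\ell_2,\ell_3$, and $0$-framed Borromean rings $c_1,c_2,c_3$ placed at the node, with $c_i$ stretched along the $i$th edge so as to clasp $\ell_i$. This is a \emph{$Y_1$-move}.

A connected clasper of degree $2$ has two nodes. To perform surgery along it, one cuts each edge running between nodes, inserts a $0$-framed Hopf link of two new leaves, and performs surgery along the two resulting $Y$-graphs. This is a \emph{$Y_2$-move}. When the underlying graph is a tree, the clasper is an \emph{$H$-graph}. The $Y_k$-moves and diffeomorphisms generate the \emph{$Y_k$-equivalence}. See \cite{H,GGP} for pictures.

\begin{defn}
Two Seifert surfaces $A$ and $B$ are \emph{clasped} if they meet transversely in a single arc, with one end on $\partial A$ and the other on $\partial B$.
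\end{defn}

The next lemma is a well-known reformulation of these definitions; compare \cite[Prop.~2.7]{H} and \cite[\S 3.2.3]{Me}.

\begin{lem}\label{dict}
\begin{enumerate}
\item Surgery along a $Y$-graph is surgery on a link $\partial T\cup b$ in its regular neighbourhood, where $T$ is a Seifert surface of genus one and $b$ is a framed knot crossing $T$ exactly once.
\item If $A$ and $B$ are clasped Seifert surfaces of genus one, then surgery on $\partial A\cup\partial B$ is surgery along an $H$-graph.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Draw the Borromean rings in the usual asymmetric way: $c_3$ bounds a standard punctured torus, made of a disk and two bands, and $c_1,c_2$ are meridians of the two bands. Apply (K) to $(c_1,\ell_1)$ and to $(c_2,\ell_2)$. The $i$th band now runs along the $i$th edge and around $\ell_i$. This gives $T$, and $b=\ell_3$.

(2) Apply (1) to both halves of an $H$-graph, with the two new leaves as the third ones, and cancel these two leaves by (K). What remains is the boundary of two clasped punctured tori, whose union is a spine of the neighbourhood of the $H$-graph. Now any two clasped punctured tori have a regular neighbourhood made of two thickened punctured tori joined by a $1$-handle containing the clasp. This model is unique up to orientation-preserving diffeomorphism, since the two signs of the clasp are exchanged by turning one torus over. So the $H$-graph can be carried into a neighbourhood of $A\cup B$, in such a way that its two tori go to $A$ and $B$.
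\end{proof}

\subsection{Spin bordism and framed links}\label{spin}

Rochlin's invariant of a homology sphere $P$ is $\mu(P)=\sign(W)/8\in\Z_2$, for any spin $4$-manifold $W$ bounded by $P$. We need the following classical facts.

\begin{itemize}
\item[(F1)] The groups $\Om_k$ are $\Z,\Z_2,\Z_2,0$ for $k=0,1,2,3$. The class of a spin surface is the Arf invariant of the quadratic form which vanishes on a simple closed curve exactly when that curve inherits the bounding spin structure. A framed knot in a homology sphere inherits the bounding spin structure exactly when its framing is even \cite{K,KT}.

\item[(F2)] Some link in $S^3$ has an even linking matrix of signature $-16$ and gives back $S^3$ by surgery; it describes the $K3$ surface \cite[Ch.~8]{GS}. An even unimodular form of signature $0$ is a sum of copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ \cite[Ch.~II]{MH}.

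\item[(F3)] Every homology sphere is obtained by surgery on an evenly framed link in $S^3$ \cite{Ka}. Let $L\subset S^3$ be any framed link presenting a homology sphere, and let $C\subset L$ be the sublink such that $\lk(C,K)\equiv\lk(K,K)\pmod 2$ for every component $K$. Then \cite[App.~C]{KM}
$$\mu(S^3_L)=\tfrac18\big(\sign L-\lk(C,C)\big)+\Arf(C)\pmod 2,$$
where $\sign L$ is the signature of the linking matrix. If the components of $C$ bound disjoint Seifert surfaces, then $\Arf(C)$ is the sum of their Arf invariants.
\end{itemize}

By a \emph{structure} on a manifold $Z$ we mean a spin structure together with a homotopy class of maps $f:Z\to\Tn$. When they exist, structures form an affine space over $H^1(Z;\Z^n\oplus\Z_2)$. A closed $3$-manifold with a structure has a class in $\Om_3(\Tn)$. If three $3$-manifolds $Z_1,Z_2,Z_3$ with structures have the same connected boundary, with the same induced structure, then
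\begin{equation}\label{paste}
[Z_1\cup -Z_2]+[Z_2\cup -Z_3]=[Z_1\cup -Z_3].
\end{equation}
Indeed, a bordism is obtained from the cylinders on the two manifolds on the left by gluing together the two copies of $Z_2$ in their upper ends.

\section{Goussarov-Habiro theory for string links in homology balls}

\subsection{Definitions and statement}\label{state}

Let $M$ be an integral homology ball, with $\partial M$ identified with $\partial(D^2\times I)$. A \emph{framed $n$-string link} $\sigma\subset M$ consists of $n$ disjoint framed arcs, the $i$th one joining the two copies of the $i$th marked point of $D^2$. Pairs $(M,\sigma)$ are taken up to diffeomorphism relative to the boundary, and claspers lie in the exterior $X$ of $\sigma$. The framing identifies $\partial X$ with the boundary of the exterior $X_0$ of the trivial string link, and $X$ with this identification determines $(M,\sigma)$. Gluing on the trivial string link gives the \emph{closure}, a framed link $\hat\sigma$ in a homology sphere $\hat M$.

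Let $\Sn$ be the set of pairs $(M,\sigma)$ whose framings and linking numbers vanish. Since $Y_1$-moves preserve homology and linking numbers \cite{Mat}, it is a union of $Y_1$-equivalence classes.

\begin{defn}
A map $v$ from $\Sn$ to an Abelian group is a \emph{degree $1$ invariant} if, for all $(M,\sigma)\in\Sn$ and all disjoint $Y$-graphs $G_1,G_2$ in its exterior,
\begin{equation}\label{deg1}
v(M,\sigma)-v\big((M,\sigma)_{G_1}\big)-v\big((M,\sigma)_{G_2}\big)+v\big((M,\sigma)_{G_1\cup G_2}\big)=0.
\end{equation}
\end{defn}

\begin{thm}[Meilhan {\cite[\S 3.1.2]{Me}}]\label{main}
For $(M,\sigma)$ and $(M',\sigma')$ in $\Sn$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] they are $Y_2$-equivalent;
\item[(b)] every degree $1$ invariant takes the same value on both;
\item[(c)] they have the same triple linking numbers $\mu_{ijk}$, the same Sato-Levine invariants $\beta_{ij}$ mod $2$, the same Arf invariants $\Arf_i$ and the same Rochlin invariant $\mu(\hat M)=\mu(\hat M')$.
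\end{enumerate}
\end{thm}

\begin{rem}
In \cite{Me}, finite type invariants are defined on a $Y_1$-equivalence class, and $\Sn$ is shown to be a single class. We do not use this fact. Our proof applies without change if $\Sn$ is replaced by any $Y_1$-equivalence class contained in it.
\end{rem}

\subsection{The classical invariants as a bordism class}\label{inv}

Let $(M,\sigma)\in\Sn$. Choose Seifert surfaces $S_i$ for the knots $\hat\sigma_i$, in general position, each disjoint from the other components of $\hat\sigma$. Then $\Arf_i$ is the Arf invariant of the form $z\mapsto\lk(z,z^+)$ on $H_1(S_i;\Z_2)$, where $z^+$ is the normal push-off. The Sato-Levine invariant is $\beta_{ij}=\lk(C,C^+)$, where $C=S_i\cap S_j$. Finally, by Stallings' theorem \cite{St}, $\pi_1(X)$ agrees with the free group on the meridians modulo the third term of the lower central series. The number $\mu_{ijk}$ is the coefficient of $y_iy_j$ in the Magnus expansion of the $k$th longitude $\lambda_k$, where the $i$th meridian is sent to $1+y_i$.

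Consider the closed manifold
$$N=X\cup_\partial -X_0,$$
which is the result of $0$-surgery on $\hat\sigma$. The meridians form a basis of $H_1(X_0)$, of $H_1(X)$ and of $H_1(N)$. The dual basis $x_1,\dots,x_n$ of $H^1(N)$ defines a map $f=(f_1,\dots,f_n):N\to\Tn$. The spin structure of $\hat M$, restricted to the exterior of $\hat\sigma$, extends over $N$ because the framings are even. This gives a structure on $N$, and we set
$$\theta(M,\sigma)=[N]\in\Om_3(\Tn).$$
On $X_0$ this structure is a standard one, independent of $(M,\sigma)$, since $X_0$ lies in the ball $D^2\times I$. Moreover, it is the \emph{only} structure on $N$ which is standard on $X_0$, because $H_1(X_0)\to H_1(N)$ is an isomorphism.

\begin{prop}\label{coord}
Two elements of $\Sn$ have the same class $\theta$ if and only if they have the same invariants $\mu_{ijk}$, $\beta_{ij}$ mod $2$ and $\Arf_i$.
\end{prop}

\begin{proof}
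For any space $Z$, projecting to $Z$ and taking the transverse preimage of $Z\times\{\mathrm{pt}\}$ give the usual isomorphism
$$\Om_k(Z\times S^1)\cong\Om_k(Z)\oplus\Om_{k-1}(Z).$$
By iteration, $\theta$ is equivalent to the collection of the spin bordism classes of the manifolds $\bigcap_{i\in J}f_i^{-1}(\mathrm{pt})$, for $J\subset\{1,\dots,n\}$. We may take $f_i^{-1}(\mathrm{pt})$ to be $S_i$, capped off in the $i$th surgery torus. We now use (F1).

For $J=\emptyset$ the class is zero. For $J=\{i\}$ the quadratic form is $z\mapsto\lk(z,z^+)$, so the class is $\Arf_i$. For $J=\{i,j\}$ it is the sum mod $2$ of the framings of the components of $C=S_i\cap S_j$. This is $\lk(C,C^+)=\beta_{ij}$ mod $2$, since each pair of distinct components contributes twice to $\lk(C,C^+)$.

For $J=\{i,j,k\}$ the class is $\pm\langle x_ix_jx_k,[N]\rangle$. Represent $\lambda_k$ by a simple closed curve on $\partial X$. It bounds a disk in $X_0$ and a surface in $X$, whose union $F$ is dual to $\pm x_k$. Standard generators $u_r,w_r$ of the surface give $\lambda_k=\prod_r[u_r,w_r]$ up to conjugation. Hence
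$$\mu_{ijk}=\sum_r\big(x_i(u_r)x_j(w_r)-x_j(u_r)x_i(w_r)\big)=\pm\langle x_ix_j,[F]\rangle=\pm\langle x_ix_jx_k,[N]\rangle,$$
with signs depending only on conventions.
\end{proof}

For Rochlin's invariant, the next statement is due to Massuyeau \cite[Cor.~1]{Ma1}. For $\theta$, we use the cut-and-paste argument that he applies to cup products in \cite[\S 3.2]{Ma2}.

\begin{prop}\label{degree}
The maps $\theta$ and $(M,\sigma)\mapsto\mu(\hat M)$ are degree $1$ invariants.
\end{prop}

\begin{proof}
Let $G_1,G_2$ be disjoint $Y$-graphs with disjoint neighbourhoods $V_1,V_2\subset X$, and let $\partial T_r\cup b_r\subset V_r$ be the links of Lemma \ref{dict}(1). For each invariant, we show that surgery along the $G_r$ with $r\in J\subset\{1,2\}$ adds a sum $\sum_{r\in J}d_r$, where $d_r$ does not depend on $J$. This implies \eqref{deg1}.

\emph{The class $\theta$.} Let $V_r'$ be the result of the surgery in $V_r$. We claim that the structure induced by $N$ on $\partial V_r$ extends over $V'_r$. Restrict the structure of $N$ to the exterior of $\partial T_r\cup b_r$ in $V_r$. The obstruction to extending it over a surgery torus is the class of the framing curve in $\Om_1(\Tn)=\Z^n\oplus\Z_2$. It vanishes for $\partial T_r$, which bounds $T_r$ in $V_r$. Intersection with $T_r$ defines a cohomology class of the exterior which is zero on $\partial V_r$ and on the framing curve of $\partial T_r$, and is $\pm1$ on the framing curve of $b_r$. Changing the structure by this class times a suitable element of $\Z^n\oplus\Z_2$ kills the obstruction for $b_r$. This proves the claim.

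Fix such an extension for each $r$. Replacing $V_r$ by $V'_r$ in $N$, for $r\in J$, gives a structure which is still standard on $X_0$. It is therefore the one which defines $\theta$ for the new string link. By \eqref{paste}, we can take $d_r=[V'_r\cup -V_r]$.

\emph{Rochlin's invariant.} Write $\hat M=S^3_L$ with $L$ evenly framed. By general position we may assume that the handlebodies $V_r$ lie in $S^3\setminus L$. Add to $L$ the links $\partial T_r\cup b_r$, $r\in J$. Each $\partial T_r$ is $0$-framed, links $b_r$ once, and has linking number zero with all other components. So each added pair splits off a unimodular plane of signature $0$, and the signature of the link is unchanged. Let $\varepsilon_r$ be the parity of the framing of $b_r$ in $S^3$. The sublink $C$ of (F3) consists of the $\partial T_r$ with $r\in J$ and $\varepsilon_r=1$, and $\lk(C,C)=0$. As $T_1$ and $T_2$ are disjoint, we can take $d_r=\varepsilon_r\Arf(\partial T_r)$.
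\end{proof}

\subsection{Surgery on hyperbolic pairs}\label{hyp}

Let $X$ be the exterior of $(M,\sigma)\in\Sn$. Linking numbers are computed in $\hat M$.

\begin{defn}
A \emph{hyperbolic pair} is a link $a\cup b\subset X$ whose two components are null-homologous in $X$ and $0$-framed, with $\lk(a,b)=\pm1$.
\end{defn}

\begin{prop}\label{pair}
Surgery on a hyperbolic pair is a finite sequence of $Y_2$-moves.
\end{prop}

This follows at once from the next two lemmas.

\begin{lem}\label{clasp}
The components of a hyperbolic pair bound clasped Seifert surfaces in $X$.
\end{lem}

\begin{proof}
Take a Seifert surface $A\subset X$ for $a$, and add tubes along $b$ until $b$ crosses it in a single point $p$. We first find an embedded co-oriented arc $\gamma\subset A$ from $p$ to $a$ such that
\begin{equation}\label{arc}
\lk(z,b)=z\cdot\gamma\qquad\text{for every closed curve } z\subset A\setminus\{p\}.
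\end{equation}
Start with any arc $\gamma$, co-oriented so that \eqref{arc} holds for a small circle around $p$. The difference of the two sides is then a linear form on $H_1(A)$. Since the intersection form of $A$ is unimodular, this difference is $z\mapsto z\cdot\delta$ for some loop $\delta$ based at $p$. Drag $p$ around $\delta$, in the appropriate direction, by an isotopy of $A$ fixing the boundary. This carries $\gamma$ to an embedded arc satisfying \eqref{arc}.

Enlarge $A$ to $A^+$ by an outer collar, and prolong $\gamma$ to an arc $\gamma^+$ ending on $\partial A^+$. A regular neighbourhood $U$ of $A\cup b$ consists of $A^+\times[-1,1]$, which meets $b$ in $\{p\}\times[-1,1]$, and of a $1$-handle around the rest of $b$. Take a strip along this handle, with one side on $b$ and the other on $\partial U$, which continues the rectangle $\gamma^+\times[-1,1]$. Together they form an annulus $Q\subset U$ between $b$ and a curve $b^*\subset\partial U$, with $Q\cap A=\gamma$. By twisting the strip we arrange that $\lk(b,b^*)=0$.

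For $z\subset A\setminus\{p\}$ we have $\lk(z,b^*)=\lk(z,b)-z\cdot\gamma=0$. These curves and $b$ generate $H_1(U)$. Also $\lk(\hat\sigma_i,b^*)=\lk(\hat\sigma_i,b)=0$ for all $i$. By Alexander duality in $\hat M$, the curve $b^*$ is null-homologous in $X\setminus\operatorname{int}U$, so it bounds a Seifert surface properly embedded there. The union $B$ of this surface and $Q$ is a Seifert surface for $b$, and $A\cap B=\gamma$.
\end{proof}

\begin{lem}\label{split}
Let $A$ and $B$ be clasped Seifert surfaces of genera $g$ and $h$ in a $3$-manifold $X$. Then surgery on $\partial A\cup\partial B$ is a sequence of $gh$ surgeries along $H$-graphs.
\end{lem}

\begin{proof}
We use induction on $g+h$. If $g=0$ or $h=0$, the link cancels by (K). The case $g=h=1$ is Lemma \ref{dict}(2). By symmetry we may therefore assume that $g\ge2$.

Write $A$ as the union of two disjoint Seifert surfaces $A_1$ and $T$ and of a band joining them, where $T$ has genus one and $A_1$ contains the clasp. Let $\Delta$ be a thin disk transverse to $A$, which meets $A$ along the core of the band, slightly prolonged at both ends. Then $\Delta$ is disjoint from $B$, it is crossed once by $\partial A_1$, and it is clasped with $T$.

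Consider the link $\partial A_1\cup\partial B\cup\partial T\cup\partial\Delta$. The move (K), with $m=\partial\Delta$ and $c=\partial T$, erases these two components and replaces $\partial A_1$ by its band sum with $\partial T$, which is $\partial A$. Hence
$$X_{\partial A\cup\partial B}=(X_1)_{\partial T\cup\partial\Delta},\qquad\text{where } X_1=X_{\partial A_1\cup\partial B}.$$
By induction, $X_1$ is obtained from $X$ by $(g-1)h$ surgeries along $H$-graphs.

The knot $\partial A_1$ crosses each of $\Delta$ and $B$ exactly once. Remove small disks around these two points, and join $\Delta$ to $B$ by a tube along $\partial A_1$. Since $\partial B$ is framed by $B$, we can cap off this boundary component with a meridian disk of its surgery torus. The result is a Seifert surface $B'\subset X_1$ of genus $h$, which coincides with $\Delta$ near its boundary $\partial\Delta$. The surface $T$ is disjoint from $B$ and from the tube, so $T\cap B'=T\cap\Delta$. Thus $T$ and $B'$ are clasped in $X_1$. Their genera are $1$ and $h$, so by induction surgery on $\partial T\cup\partial\Delta$ is a sequence of $h$ further surgeries along $H$-graphs.
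\end{proof}

\subsection{Degree $1$ invariants: proof of Theorem \ref{main}}\label{proof}

\subsubsection{\textup{(a)} implies \textup{(b)}}
A $Y_2$-move is surgery along two disjoint $Y$-graphs $G_1$ and $G_2$. Each $G_r$ has a leaf belonging to an inserted Hopf link between them. This leaf is $0$-framed and bounds a disk disjoint from the rest of $G_r$. Taking it as the knot $b$ of Lemma \ref{dict}(1), we see from (K) that surgery along $G_r$ alone changes nothing. So \eqref{deg1} reduces to $v\big((M,\sigma)_{G_1\cup G_2}\big)=v(M,\sigma)$.

\subsubsection{\textup{(b)} implies \textup{(c)}}
This follows from Propositions \ref{degree} and \ref{coord}.

\subsubsection{\textup{(c)} implies \textup{(a)}}
Let $X$ and $X'$ be the two exteriors. Their structures agree on the boundary, since both agree there with that of $X_0$. By \eqref{paste} and Proposition \ref{coord},
$$[X'\cup -X]=\theta(M',\sigma')-\theta(M,\sigma)=0.$$
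So there is a connected cobordism $W$ from $X$ to $X'$, a product along the boundary, over which the spin structures and the maps $f$ to $\Tn$ extend. Choose a handle decomposition of $W$ relative to $X$ with handles of index $1$, $2$ and $3$ only.

We first remove the $1$- and $3$-handles, as in \cite[\S4]{CGO}. The union of $X\times I$ and the $1$-handles is a boundary connected sum of $X\times I$ with copies of $S^1\times B^3$. Since $f_*:\pi_1(X)\to\Z^n$ is onto, we can slide one foot of each handle around a loop in $X$ so that $f$ becomes null-homotopic on each copy. Perform surgery on their core circles, with the framings for which the spin structure extends. The map $f$ extends too. Each $S^1\times B^3$ is replaced by $D^2\times S^2$, that is, each $1$-handle by a $2$-handle. The $3$-handles are $1$-handles relative to $X'$, and we treat them in the same way.

Now $W$ has only $2$-handles, so $X'=X_L$ for a framed link $L\subset X$. Let $\Lambda$ be its linking matrix.
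\begin{itemize}
\item The components of $L$ are null-homologous in $X$. Indeed they bound disks in $W$, and $f_*:H_1(X)\to\Z^n$ is injective.
\item $\Lambda$ is even, because the spin structure of $X$ comes from $\hat M$ and extends over the $2$-handles.
\item $\Lambda$ is unimodular, because $\hat M_L=\hat M'$ is a homology sphere.
\item $\sign\Lambda\equiv 8\big(\mu(\hat M')-\mu(\hat M)\big)\equiv0\pmod{16}$, because the trace of the surgery on $\hat M$ is a spin cobordism with intersection form $\Lambda$.
\end{itemize}
Add to $L$, in small balls, copies of the link of (F2) or of its mirror image, so that $\sign\Lambda=0$. This does not change $X_L$. By (F2), some change of basis turns $\Lambda$ into a sum of copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Any change of basis is realized by handle slides in $X$, together with reorderings and changes of orientation, and the components remain null-homologous. So we may assume that $L$ is a union of hyperbolic pairs, with zero linking numbers between different pairs.

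Perform the surgeries one pair at a time. By Proposition \ref{pair}, the first one is a $Y_2$-equivalence. Every other component has linking number zero with both components of the first pair, so it bounds a Seifert surface in $X$ disjoint from them. These surfaces survive the surgery and still compute framings and linking numbers. The remaining pairs are therefore still hyperbolic, with zero linking numbers between different pairs. By induction on the number of pairs, $(M,\sigma)$ and $(M',\sigma')$ are $Y_2$-equivalent. \qed

\end{document}
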